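\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{defin}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Indicator functions with thin spectrum]{A short construction of indicator functions with thin spectrum and bounded Fourier sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Kislyakov and Perstneva says that, on a nondiscrete locally compact Abelian group of finite dimension, a slight change of any set of finite measure gives its indicator function a thin spectrum and uniformly bounded partial Fourier integrals. A short proof of this theorem is presented, in the general weighted form. The corrected function is the sum of a single orthogonal series whose terms have compact spectra.
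\end{abstract}
\maketitle

\section{Introduction}

By the uncertainty principle, the support and the spectrum of a nonzero function on the line cannot both have finite measure. Nazarov and Olevskii \cite{NO} showed how little can be added to this statement: there is a set of finite positive measure whose indicator function has spectrum of density zero. They start with a function $f_0$ with compact spectrum, $0\le f_0\le1$, and put
\begin{equation}\label{NO}
f_{n+1}(x)=f_n(x)+f_n(x)(1-f_n(x))\cos k_nx
\end{equation}
with rapidly growing $k_n$. The increments are orthogonal and the $f_n$ are bounded in $L^2$, so the sequence converges to a function $F$ with $F(1-F)=0$.

Kislyakov \cite{K18} carried this over to locally compact Abelian groups and showed that the set can be taken close to any given one. Then Kislyakov and Perstneva \cite{KP} proved that, if the group has finite dimension, the partial Fourier integrals can be made uniformly bounded as well, even in the presence of a weight. For this, they use a technique known from Men$'$shov-type correction theorems (see \cite{K84}): the amplitude $f_n(1-f_n)$ is cut into narrow pieces whose Fourier transforms are bounded in $L^1$, and each piece receives a frequency of its own. In \cite{KP} the pieces come from a tiling of the group and have compact supports, so they must be smoothed before use. To preserve the pointwise bounds, all earlier functions are smoothed along with them. This leads to a triangular array of functions, to a drifting upper bound, and to two successive limit passages.

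Our purpose is to give a simpler proof of the theorem of \cite{KP}. We keep both ideas just described, the iteration of \cite{NO} and the separate frequencies of \cite{K84,KP}. What is changed is the form of the pieces. Up to a constant, they are the products
\[
f\cdot u\cdot D(\,\cdot-x_\nu)^2,
\]
where $f$ is the current function, $u$ is a function with compact spectrum that fits in the gap between $f$ and the weight, and $D$ is a normalized Dirichlet kernel. The last factors form the classical partition of unity by shifted Fej\'er kernels. Such a product has compact spectrum from the outset, the factor $f$ keeps its tails under control, and the $L^1$-bound for its Fourier transform is just the Cauchy--Schwarz inequality. So nothing is ever smoothed again, and we deal with one sequence, as in \eqref{NO}. Covering neighborhoods, positive approximate identities, and a special treatment of characters of order two are not required. Apart from basic Fourier analysis, we use only two classical facts about groups, which are stated in Subsection \ref{ss:part}.

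The definitions and the theorem are given in \S2, and the proofs in \S3.

\section{Preliminaries and statement of the result}

Let $G$ be a nondiscrete locally compact Abelian group of dimension $d<\infty$, and let $\Gamma$ be its dual group, written additively; thus, $\Gamma$ is not compact. The Haar measures, both denoted by $|\cdot|$, are chosen so that the Fourier transformation $f\mapsto\widehat f$ is unitary. The \textit{spectrum} $\spec f$ is the closed support of $\widehat f$. For measurable $E\subset\Gamma$, the operator $P_E$ on $L^2(G)$ is given by $\widehat{P_Ef}=\chi_E\widehat f$. ``Bounded'' sets are those with compact closure. The following notions are those of \cite{KP}; they originate in \cite{K84,IK,K18b}.

\begin{defin}[Sufficient pairs]
Closed sets $R,S\subset\Gamma$ form a sufficient pair if each compact set $E\subset\Gamma$ admits $\gamma\in\Gamma$ such that $-\gamma+E\subset R$ and $\gamma+E\subset S$.
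\end{defin}

\begin{defin}[Summation bases]
A summation basis is a family $\mathcal B$ of bounded measurable subsets of $\Gamma$ such that each compact set lies in some member of $\mathcal B$. For $f\in L^1(G)\cap L^\infty(G)$, we write
\[
\|f\|_u=\|f\|_1+\sup_{B\in\mathcal B}\|P_Bf\|_\infty .
\]
\end{defin}

A set $B$ \textit{splits} a bounded measurable set $L\subset\Gamma$ if $|L\cap B|>0$ and $|L\setminus B|>0$. Let $L_{\mathcal B}$ be the least upper bound, modulo null sets, of all $B\in\mathcal B$ that split $L$. We shall only use the fact that each such $B$ lies in $L_{\mathcal B}$ up to a null set.

\begin{defin}[Coordination]
A summation basis $\mathcal B$ is coordinated with a sufficient pair $(R,S)$ if, for each bounded measurable $L\subset\Gamma$ and each compact $E\subset\Gamma$, there is $\gamma\in\Gamma$ with
\begin{equation}\label{coord}
-\gamma+E\subset R\setminus L_{\mathcal B},\qquad \gamma+E\subset S\setminus L_{\mathcal B}.
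\end{equation}
\end{defin}

It will be enough to have \eqref{coord} up to null sets, so the choice of a representative for $L_{\mathcal B}$ does not matter. In the model case, $\Gamma$ is $\mathbb R$ or $\mathbb Z$, the set $S=-R$ is a sparse union of longer and longer intervals, and $\mathcal B$ consists of the intervals centered at zero.

We fix a sufficient pair $(R,S)$, a summation basis $\mathcal B$ coordinated with it, and a \textit{weight}, that is, a continuous function $w$ on $G$ with $\inf w>0$ and $w\le1$. (In \cite{KP}, weights are also assumed to be uniformly continuous.) Here is the main theorem of \cite{KP}.

\begin{theorem}\label{main}
Let $a\subset G$ be measurable, $0<|a|<\infty$, and let $\varepsilon>0$. Then there exist a measurable set $b\subset G$ and a compact set $K\subset\Gamma$ such that
\begin{enumerate}
\item $\int_{a\triangle b}w^2\le\int_{a\triangle b}w<\varepsilon$,
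\item $\spec(\chi_bw)\subset K\cup R\cup S$,
\item $\|\chi_bw\|_u<\infty$.
\end{enumerate}
The set $K$ depends only on $a$, $w$, and $\varepsilon$.
\end{theorem}

The proof also yields the supplements to this theorem given in \cite{KP}.

\begin{remark}\label{r:bound}
For any $\eta\in(0,1]$ given in advance, we can have $\|P_B(\chi_bw)\|_\infty\le1+\eta$ for all $B\in\mathcal B$ that include $K$. In \cite{KP} this is stated with a constant depending on $d$ in place of $1+\eta$.
\end{remark}

\begin{remark}\label{r:mass}
If $|G\setminus a|>0$, we can have $\int_bw=\int_aw$. If $w\equiv1$, we can always have $|b|=|a|$.
\end{remark}

\begin{remark}\label{r:log}
Let $G$ be $\mathbb T$ or $\mathbb R$, let $\mathcal B$ consist of the intervals centered at zero, and let $w$ be uniformly continuous. Then $b$ can be chosen so that $\sup_B\|P_B(\chi_bw)\|_\infty\le C\log(2+\varepsilon^{-1}\int_aw)$ with an absolute constant $C$. As in \cite{KP}, this refinement rests on the sharp correction theorem of \cite{K95}, which is used nowhere else in this note.
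\end{remark}

\section{Proofs}

A number $\eta\in(0,1]$ is fixed throughout. For Theorem \ref{main} itself, $\eta=1$ will do.

\subsection{Functions with compact spectrum}
Let $\mathcal P$ be the set of all real functions in $L^2(G)$ with compact spectrum. For $f\in\mathcal P$ and any measurable $B\subset\Gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|P_Bf\|_\infty\le\|\widehat f\|_1\le|\spec f|^{1/2}\|f\|_2 .
\end{equation}
In particular, the functions in $\mathcal P$ may be regarded as continuous functions vanishing at infinity. They form an algebra, and $\spec(fg)\subset\spec f+\spec g$.

\begin{lemma}\label{approx}
Let $v$ be a continuous function on $G$ with $\inf v>0$. Every real $h\in L^2(G)$ with $|h|\le v$ is a limit in $L^2(G)$ of functions $u\in\mathcal P$ such that $|u|<v$ everywhere.
\end{lemma}

\begin{proof}
Approximate $h$ by a real continuous function with compact support, truncate that function at the levels $\pm v$, and multiply it by a constant slightly smaller than $1$. This reduces the matter to a continuous compactly supported $h$ with $\inf(v-|h|)>0$. It suffices to approximate such an $h$ by elements of $\mathcal P$ in $L^2$ and uniformly at the same time. If $V$ is a small compact neighborhood of zero in $G$, then $h_1=h*(\chi_V/|V|)$ is close to $h$ in both senses. Since $\widehat{h_1}\in L^1\cap L^2$, the function $P_Eh_1\in\mathcal P$ is close to $h_1$ in both senses for a large symmetric compact set $E$.
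\end{proof}

\subsection{A partition of unity}\label{ss:part}
The dimension of $G$ plays a role only in this subsection. We need the following classical facts.
\begin{itemize}
\item A compactly generated locally compact Abelian group is topologically isomorphic to $\mathbb R^k\times\mathbb Z^s\times H$ with $H$ compact; see \cite[Theorem 9.8]{HR}.
\item The quotient of a locally compact group by a closed subgroup has dimension not exceeding that of the group; see \cite{Na} or \cite{Tk}.
\end{itemize}

\begin{lemma}\label{pieces}
For every $g\in\mathcal P$ with $|g|\le1$, there are finitely many functions $g_\nu\in\mathcal P$ such that
\[
\sum_\nu|g_\nu|\le|g|,\qquad \sum_\nu\|g_\nu\|_2^2\ge c\|g\|_2^2,\qquad \|\widehat{g_\nu}\|_1\le\eta ,
\]
where $c>0$ depends only on $d$ and $\eta$.
\end{lemma}

\begin{proof}
A compact neighborhood of zero that includes $\spec g$ generates an open subgroup $\Lambda=\mathbb R^k\times\mathbb Z^s\times H$ of $\Gamma$. We write its elements as $(t,y)$ with $t\in\mathbb R^k\times\mathbb Z^s$, $y\in H$. The characters of $\Lambda$ are the functions
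\begin{equation}\label{char}
(t,y)\mapsto e^{2\pi i\theta\cdot t}\xi(y),\qquad \theta\in\mathbb R^k\times(\mathbb R/\mathbb Z)^s,\quad \xi\in\widehat H .
\end{equation}
By duality, they are precisely the functions $\gamma\mapsto\gamma(x)$, $x\in G$, and the group they form is a quotient of $G$. Hence $k+s\le d$.

Take an odd integer $N$ so large that the box $Q=\{(t,y)\colon |t_j|\le N/2\text{ for all }j\}$ includes $\spec g$. Note that $Q=-Q$ and $|Q+Q+Q|\le3^d|Q|$. The characters \eqref{char} for which all $\theta_j$ are multiples of $1/N$ are orthonormal in $L^2(Q,d\gamma/|Q|)$. Represent each of them by a point $x_\nu\in G$ and put
\[
D_\nu(x)=\frac1{|Q|}\int_Q\gamma(x)\overline{\gamma(x_\nu)}\,d\gamma .
\]
Then $D_\nu\in\mathcal P$, $\spec D_\nu\subset Q$, and $\|D_\nu\|_2=|Q|^{-1/2}$. By the Bessel inequality,
\[
\sum_\nu D_\nu(x)^2\le1,\qquad x\in G.
\]
On the other hand, if $x$ corresponds to $(\theta,\xi)$, then some $x_\nu$ corresponds to $(\theta-\tau,\xi)$ with $|\tau_j|\le1/(2N)$ for all $j$. For this $\nu$,
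\[
D_\nu(x)=\prod_{j\le k}\frac{\sin\pi N\tau_j}{\pi N\tau_j}\prod_{j>k}\frac{\sin\pi N\tau_j}{N\sin\pi\tau_j}\ge\Bigl(\frac2\pi\Bigr)^{d}.
\]
So the open sets $\{D_\nu>2^{-d-1}\}$ cover $G$. Choose a compact set $X\subset G$ with $\int_Xg^2\ge\frac12\|g\|_2^2$, retain finitely many $\nu$ for which these sets cover $X$, and put
\[
g_\nu=3^{-d}\eta\,gD_\nu^2 .
\]
The first two inequalities of the lemma follow, with $c=\frac12\eta^2\,9^{-d}\,16^{-d-1}$. The third follows from \eqref{CS}, because $\spec g_\nu\subset Q+Q+Q$ and $\|g_\nu\|_2\le3^{-d}\eta|Q|^{-1/2}$.
\end{proof}

\subsection{Inductive construction}
Let $K$ be a compact neighborhood of zero in $\Gamma$; it will be specified in Subsection \ref{ss:corr}. For $f,f'\in L^2(G)$, we write $f\prec f'$ if
\begin{itemize}
\item[(i)] $\widehat{f'}=\widehat f$ a.e.\ on $K\cup\{\widehat f\ne0\}$ and a.e.\ outside $R\cup S$;
\item[(ii)] $\|P_Bf'\|_\infty\le\max\{\|P_Bf\|_\infty,\,1+\eta\}$ for every $B\in\mathcal B$.
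\end{itemize}
This relation is transitive. Also, the set $\{f'\colon f\prec f'\}$ is closed in $L^2(G)$, because $\|P_Bh\|_\infty\le|B|^{1/2}\|h\|_2$. If $f\prec f'$, then $f'-f$ is orthogonal to $f$ by (i), so that
\begin{equation}\label{pyth}
\|f'-f\|_2^2=\|f'\|_2^2-\|f\|_2^2 .
\end{equation}
If, moreover, $f$ and $f'$ are integrable, then their Fourier transforms are continuous and agree near zero, whence
\begin{equation}\label{mass}
\int_Gf'=\int_Gf .
\end{equation}

First, we show how to add one piece.

\begin{lemma}\label{one}
Let $f,g\in\mathcal P$, $|f|\le1$, and $\|\widehat g\|_1\le\eta$. Then there is $p\in\mathcal P$ such that $|p|\le|g|$, $\|p\|_2^2\ge\frac12\|g\|_2^2$, and $f\prec f+p$.
\end{lemma}

\begin{proof}
Take $B_0\in\mathcal B$ with $B_0\supset K\cup\spec f$. Since $\Gamma$ is not compact, there is a compact set $L\supset B_0$ with $|L\setminus B_0|>0$. Then $B_0$ splits $L$, so $K\cup\spec f\subset L_{\mathcal B}$ up to a null set.

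Choose $\gamma$ as in \eqref{coord} for this $L$ and $E=\spec g$. Let $p$ be that of the functions $g\Re\gamma$ and $g\Im\gamma$ which has the greater $L^2$-norm (either of them if the norms are equal). Their squares add up to $g^2$, so $|p|\le|g|$ and $\|p\|_2^2\ge\frac12\|g\|_2^2$. The function $\widehat p$ is a combination of the shifts of $\widehat g$ by $\pm\gamma$, with coefficients of modulus $\frac12$. Therefore, $\|\widehat p\|_1\le\eta$, and $\widehat p$ vanishes a.e.\ on $L_{\mathcal B}$ and a.e.\ outside $R\cup S$. This gives (i).

To check (ii), take $B\in\mathcal B$. If $B$ splits $L$, then $P_Bp=0$ and $P_B(f+p)=P_Bf$. If it does not, then $P_Bf$ is either $f$ or $0$, and $\|P_B(f+p)\|_\infty\le1+\eta$ by \eqref{CS}.
\end{proof}

We call a function $f$ \textit{admissible} if $f\in\mathcal P\cap L^1(G)$ and $0\le f<w$ everywhere. The next lemma is our substitute for the step \eqref{NO}.

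\begin{lemma}\label{step}
For every admissible $f$ there is an admissible $f'$ such that $f\prec f'$ and
\begin{equation}\label{gain}
\|f'\|_2^2-\|f\|_2^2\ge\frac c8\,\|f^2(w-f)\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $v=w-f$ is continuous and positive. Since $f$ vanishes at infinity and $\inf w>0$, we have $\inf v>0$. Applying Lemma \ref{approx} to $h=fv$, we find $u\in\mathcal P$ with $|u|<v$ and $\|fu\|_2\ge\frac12\|f^2v\|_2$. The function $g=fu\in\mathcal P$ satisfies
\[
|g|\le f,\qquad |g|<w-f .
\]
Hence every $\varphi\in\mathcal P$ with $|\varphi-f|\le|g|$ is admissible: indeed, $0\le\varphi\le2f$ and $\varphi<w$.

Let $g_1,\dots,g_m$ be the pieces of $g$ given by Lemma \ref{pieces}. We apply Lemma \ref{one} to them in turn, and obtain
\[
f\prec f+p_1\prec\dots\prec f+p_1+\dots+p_m=f' .
\]
Each application is legitimate, because $\sum|p_\nu|\le\sum|g_\nu|\le|g|$, so that every function in this chain is admissible. By \eqref{pyth},
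\[
\|f'\|_2^2-\|f\|_2^2=\sum_\nu\|p_\nu\|_2^2\ge\frac c2\|g\|_2^2\ge\frac c8\|f^2v\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:corr}

\subsubsection{The choice of $f_0$ and $K$}
By Lemma \ref{approx}, the function $\chi_a\sqrt w$ is a limit in $L^2(G)$ of functions $u\in\mathcal P$ with $|u|<\sqrt w$. Their squares are admissible and tend to $\chi_aw$ in $L^1(G)$. So there is an admissible $f_0$ with
\begin{equation}\label{start}
\|f_0-\chi_aw\|_1<\varepsilon .
\end{equation}
Any such $f_0$ is suitable for what follows. We take a compact neighborhood of zero $K\supset\spec f_0$ so large that
\begin{equation}\label{K}
\|f_0-\chi_aw\|_1+2\|f_0\|_1^{1/2}\,\|\chi_a-P_K\chi_a\|_2<\varepsilon .
\end{equation}

\subsubsection{Convergence}
Repeated use of Lemma \ref{step} gives admissible functions $f_0\prec f_1\prec f_2\prec\cdots$. The numbers $\|f_n\|_2^2$ do not decrease, and by \eqref{mass} they are at most $\int f_n=\int f_0$. Hence, by \eqref{pyth}, the $f_n$ converge in $L^2(G)$ to some function $F$, and $f_0\prec F$. Next, $\|f_n^2(w-f_n)\|_2\to0$ by \eqref{gain}. Passing to an a.e.\ convergent subsequence and using the Fatou lemma, we see that $F$ is integrable and $F^2(w-F)=0$ a.e. Thus, $F=\chi_bw$ for a measurable set $b$.

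\subsubsection{Spectrum and partial Fourier integrals}
Both are read off from the relation $f_0\prec F$. By (i), $\widehat F$ vanishes a.e.\ outside the closed set $K\cup R\cup S$, which is claim (2). By (ii) and \eqref{CS},
\[
\|P_BF\|_\infty\le\max\{\|\widehat{f_0}\|_1,\,1+\eta\},\qquad B\in\mathcal B,
\]
which gives claim (3).

\subsubsection{Correction}
For every integrable $f$ with $0\le f\le w$, we have
\[
\|f-\chi_aw\|_1=\int_aw+\int_Gf-2\int_af .
\]
Since $\int F=\int f_0$ by \eqref{mass}, it follows that
\[
\int_{a\triangle b}w=\|F-\chi_aw\|_1=\|f_0-\chi_aw\|_1+2\int_G(f_0-F)\chi_a .
\]
By (i), the function $f_0-F$ is orthogonal to $P_K\chi_a$, so in the last integral $\chi_a$ can be replaced with $\chi_a-P_K\chi_a$. Also, $\|f_0-F\|_2^2\le\|F\|_2^2\le\int F=\|f_0\|_1$ by \eqref{pyth}. Now claim (1) follows from the Cauchy--Schwarz inequality and \eqref{K}. The theorem is proved. \qed

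\subsection{The supplements}

\subsubsection{Remark {\rm\ref{r:bound}}}
If $B\supset K$, then $P_Bf_0=f_0$, and (ii) gives $\|P_BF\|_\infty\le1+\eta$.

\subsubsection{Remark {\rm\ref{r:mass}}}
Since $\int_bw=\int f_0$, we only need an admissible $f_0$ that satisfies \eqref{start} and has integral $\int_aw$. Let $|G\setminus a|>0$. As $G$ is nondiscrete, there is a set $a'\supset a$ with $0<|a'\setminus a|<\varepsilon/2$. An admissible function $f$ sufficiently close to $\chi_{a'}w$ in $L^1(G)$ satisfies $\int f>\int_aw$ and $\|f-\chi_aw\|_1<\varepsilon/2$. Put $f_0=\lambda f$ with $\lambda=\int_aw/\int f<1$. Then $\|f-f_0\|_1=\int f-\int_aw<\varepsilon/2$, and \eqref{start} follows. If $|G\setminus a|=0$ and $w\equiv1$, take $b=G$ and $K=\{0\}$.

\subsubsection{Remark {\rm\ref{r:log}}}
In the setting of this remark, the sharp correction theorem (see \cite{K95}, and also the last subsection of \cite{KP}) states the following. If $h\in L^1(G)$, $|h|\le1$, and $\delta>0$, then there is a measurable function $\varphi$ with $0\le\varphi\le1$ such that $|\{\varphi\ne1\}|\le\delta$ and
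\[
\sup_{B\in\mathcal B}\|P_B(\varphi h)\|_\infty\le C\log(2+\delta^{-1}\|h\|_1).
\]
Take $h=\chi_aw$ and $\delta=\varepsilon/2$, and put $f_0=\lambda\,\Phi*(\varphi h)$, where $\lambda<1$ is close to $1$ and $\Phi$ is a Fej\'er kernel. As the order of $\Phi$ grows, $\Phi*w\to w$ uniformly and $\Phi*(\varphi h)\to\varphi h$ in $L^1(G)$. So, for a kernel of high order, $f_0$ is admissible and satisfies \eqref{start}. Since $\|P_Bf_0\|_\infty\le\|P_B(\varphi h)\|_\infty$, the required estimate for $F$ follows from (ii).

\end{document}
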